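# Large-data modified scattering for the 3D Hartree equation below the scaling-critical weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the defocusing Hartree equation on $\mathbb R^3$ with Coulomb interaction and an external potential that is zero, repulsive Coulomb, or repulsive inverse-square. We prove modified scattering for every datum with $\langle x\rangle^\sigma u_0\in L^2$ for some $\sigma>2/5$. No smallness, symmetry or Sobolev regularity is assumed, and the range extends below the scaling-critical exponent $1/2$. The error is $O((\log t)^{-1/2})$, uniformly on bounded sets of data. We also prove modified scattering for a dense $G_\delta$ set of data in $L^2$.

## 1. Introduction

We study

$$i\partial_tu-\Delta u+Vu+\lambda\phi_uu=0,\qquad \phi_u=|x|^{-1}*|u|^2,\qquad u(0)=u_0,\tag{1.1}$$

on $\mathbb R^3$, where $\lambda>0$ and

$$V(x)=\frac{\kappa_1}{|x|}+\frac{\kappa_2}{|x|^2},\qquad \kappa_1,\kappa_2\ge0,\quad \kappa_1\kappa_2=0.$$

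The problem is globally well posed in $L^2$ (Section 2). Write $H^{0,\sigma}=\{f:\langle x\rangle^\sigma f\in L^2\}$ and $\Sigma=H^1\cap H^{0,1}$. The *profile* of $u$ is

$$g(t)=\mathcal T_tu(t),\qquad (\mathcal T_tf)(y)=t^{3/2}e^{it|y|^2/4}f(ty).$$

### Previous results

For $V=0$ and small data, modified scattering is due to Hayashi–Naumkin [HN] and Hayashi–Naumkin–Ozawa [HNO]. Pausader and Xie [PX, Theorem 2] proved it, with a polynomial rate, for small data in $H^{0,\sigma}$ with $\sigma>1/2$.

For large data in $\Sigma$, Hirata [Hi] proved weak convergence of a phase-corrected profile. The best large-data result that we know of is due to Xie [X, Theorems 1 and 3]. It gives modified scattering in $L^2$, without a rate, for every $u_0\in\Sigma$. It covers the potentials above and a further class of short-range potentials.

### New results

**Theorem 1.** *Let $\sigma>2/5$ and $\|\langle x\rangle^\sigma u_0\|_2\le A$. There is $U\in L^2$, with $\|U\|_2=\|u_0\|_2$ and $\Phi:=\phi_U\in\dot H^1$, such that for $t\ge2$*

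$$\Big\|u(t,x)-t^{-3/2}e^{-i|x|^2/(4t)}e^{i(\kappa_1t/|x|+\lambda\Phi(x/t))\log t}\,U(x/t)\Big\|_{L^2_x}\le\frac{C}{\sqrt{\log t}}.$$

*Moreover $\|\phi_{g(t)}-\Phi\|_{L^2+L^\infty}\le Ct^{-c}$. Here $c>0$ depends only on $\sigma$, and $C$ only on $\sigma,A,\lambda,V$.*

Thus the hypothesis $u_0\in H^1$ of [X] is removed, the weight is lowered from $1$ to any exponent above $2/5$, and the convergence has a rate. The same rate holds for data in $\Sigma$ and all the potentials of [X, Theorem 3]; see Remark 6.1.

When $V=0$, the scaling $u_0\mapsto\mu^2u_0(\mu x)$ multiplies $\||x|^\sigma u_0\|_2$ by $\mu^{1/2-\sigma}$. The range $2/5<\sigma\le1/2$ is therefore critical or supercritical, and in this range Theorem 1 is new even for small data. The sign of $\lambda$ is essential: for $\lambda<0$, $V=0$ and $\sigma<1/2$ there are arbitrarily small standing waves in $H^{0,\sigma}$ [PX].

Our second result needs no weight. Put

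$$\Theta(t,y)=\frac{\kappa_1\log t}{|y|}+\lambda\int_1^t\phi_{g(s)}(y)\,\frac{ds}{s}.$$

**Theorem 2.** *For every $u_0\in L^2$, the function $e^{-i\Theta(t)}g(t)$ has a weak limit $\Omega(u_0)$ in $L^2$ as $t\to\infty$. The set $\mathcal G$ of data for which the convergence is strong is a dense $G_\delta$ subset of $L^2$. It contains $H^{0,\sigma}$ for every $\sigma>2/5$, and $\Omega:\mathcal G\to L^2$ is continuous for the $L^2$ norm.*

We do not claim that the exponent $2/5$ or the rate is optimal, and we do not know whether $\mathcal G=L^2$.

### Method

The proof in [X] rests on the pseudoconformal energy $E_t$, which may be infinite for our data. We replace it by its Moreau envelope [Mo],

$$G_N(t)=\min_v\big\{E_t[v]+N^2\|g(t)-v\|_2^2\big\}.$$

The main observation is that the minimizer satisfies $\phi_v\le\phi_g$ pointwise. The single quantity $\|\phi_g-\phi_v\|_\infty$ then controls the error in the pseudoconformal law for $G_N$. We show that its time integral gains almost two powers of $N$.

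The use of an almost conserved truncated energy goes back to [B, CKSTT]. Shen and Wu [SW] worked below the pseudoconformal energy for short-range NLS. In Section 6, the estimate for the limiting field, the entropy, and the truncated test function are adapted from [X].

## 2. Preliminaries

Multiplying $u$ by $\sqrt\lambda$, we take $\lambda=1$. We may assume $2/5<\sigma\le1/2$. Unless stated otherwise, implicit constants depend only on $\sigma,A,V$. The inner product is linear in its first argument. Fix a smooth function $0\le\chi\le1$ with $\chi=0$ on $|y|\le1$ and $\chi=1$ on $|y|\ge2$.

### Coulomb estimates

Write $\mathcal C\nu=|\cdot|^{-1}*\nu$ and $Y=L^2+L^\infty$. Splitting the kernel gives $\|\mathcal C\nu\|_Y\lesssim\|\nu\|_1$. Hence $f\mapsto\phi_f$ is Lipschitz from bounded subsets of $L^2$ to $Y$. Set

$$D[f]=\int\phi_f|f|^2=\frac1{4\pi}\|\nabla\phi_f\|_2^2,\qquad \|f\|_X=\|\phi_f\|_\infty^{1/2}=\sup_y\big\||\cdot-y|^{-1/2}f\big\|_2.$$

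The norm $X$ is translation invariant and monotone in $|f|$. We have

$$\|f\|_X^2\lesssim\|f\|_2\|f\|_6,\tag{2.1}$$

$$\|\phi_{f_1}f_1-\phi_{f_2}f_2\|_2\lesssim(\|f_1\|_X^2+\|f_2\|_X^2)\|f_1-f_2\|_2,\tag{2.2}$$

$$\|\phi_f\|_\infty+\|\nabla\phi_f\|_3\lesssim D[f]^{1/3}\|\nabla f\|_2^{2/3}.\tag{2.3}$$

For (2.1), split the kernel at radius $\ell$ to get $\phi_f\lesssim\ell^{-1}\|f\|_2^2+\ell\|f\|_6^2$, and optimize. Estimate (2.2) follows by duality from the Cauchy–Schwarz inequality

$$\iint\frac{|a_1a_2|(y)\,|a_3a_4|(y')}{|y-y'|}\le\Big(\int\phi_{a_3}|a_1|^2\Big)^{1/2}\Big(\int\phi_{a_2}|a_4|^2\Big)^{1/2}\le\|a_1\|_2\|a_2\|_X\|a_3\|_X\|a_4\|_2.$$

For (2.3), Hardy's inequality gives $\|\nabla\phi_f\|_\infty\le4\|\nabla f\|_2^2$, and Sobolev's inequality gives $\|\phi_f\|_6\lesssim D[f]^{1/2}$. Now use $\|\phi\|_\infty\lesssim\|\phi\|_6^{2/3}\|\nabla\phi\|_\infty^{1/3}$ and Hölder's inequality.

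### Solutions

Let $H=-\Delta+V$, with form domain $H^1$. We use the endpoint Strichartz estimate

$$\|e^{itH}f\|_{L^2(\mathbb R;L^6)}\lesssim\|f\|_2.\tag{2.4}$$

It is proved in [KT] for $V=0$, in [BPST] for the inverse-square potential, and in [Mi, Theorem 1.2] for the Coulomb potential.

By (2.1), $\int_I\|u\|_X^2\,dt\lesssim|I|^{1/2}\|u\|_{L^\infty L^2}\|u\|_{L^2L^6}$. With (2.2) and (2.4), the usual contraction argument solves (1.1) in $C_tL^2\cap L^2_tL^6$ for a time depending only on $\|u_0\|_2$. Mass is conserved, so the solution is global. It is unique in $C_tL^2\cap L^2_{t,\mathrm{loc}}L^6$, and on bounded time intervals the flow is Lipschitz on bounded subsets of $L^2$.

If $u_0\in\Sigma$, then $u\in C(\mathbb R;\Sigma)$ [X, Proposition 2.2]. For $t>0$ the profile then belongs to $C_tH^1\cap C^1_tH^{-1}$ and solves

$$\partial_tg=it^{-2}(L_t+t\phi_g)g,\qquad L_t=-\Delta+W_t,\qquad W_t=\frac{\kappa_1t}{|y|}+\frac{\kappa_2}{|y|^2}.\tag{2.5}$$

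We usually write $L$ and $W$ for $L_t$ and $W_t$. Define

$$E_t[f]=\|L_t^{1/2}f\|_2^2+\frac t2D[f],\qquad P[f]=\partial_tE_t[f]=\kappa_1\phi_f(0)+\frac12D[f].$$

Note that $E_t[f]\ge\|\nabla f\|_2^2+tP[f]$. For data in $\Sigma$, the classical pseudoconformal identity reads

$$\frac d{dt}E_t[g(t)]=P[g(t)].\tag{2.6}$$

This is the first identity of [X, Lemma 2.3], whose proof applies for all $t>0$.

**Until the last step of Section 6 we assume $u_0\in\Sigma$.** This only serves to justify the computations. No constant will depend on $\|u_0\|_\Sigma$.

### Three linear facts

First, let $I=[a,b]\subset[1,\infty)$, and let $z\in C(I;H^1)\cap C^1(I;H^{-1})$ solve $\partial_tz=it^{-2}L_tz+F$. Then

$$\int_I\|z\|_X^2\,\frac{dt}t\lesssim|I|^{1/2}\Big(\|z(a)\|_2+\int_I\|F\|_2\,dt\Big)^2.\tag{2.7}$$

Indeed, pairing $z$ with $\mathcal T_te^{itH}\zeta$, $\zeta\in\Sigma$, shows that $\mathcal T_t^{-1}z$ satisfies Duhamel's formula for $e^{itH}$ with forcing $\mathcal T_t^{-1}F$. The map $\mathcal T_t$ is unitary on $L^2$, and $\|\mathcal T_tf\|_X^2=t\|f\|_X^2$. So (2.7) follows from (2.1) and (2.4).

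Second, put $R_k=(L+k^2)^{-1}$. Since $W\ge0$, we have $|R_kf|\le(-\Delta+k^2)^{-1}|f|$. The operator $k^2(-\Delta+k^2)^{-1}$ is convolution with a square-integrable probability density. Thus $R_k$ maps $L^2$ to $L^\infty$, and

$$\|k^2R_kf\|_X\le\|f\|_X.\tag{2.8}$$

The spectral theorem gives $\|L^{1/2}R_k\|_{L^2\to L^2}\le k^{-1}$.

Third, let $f\in H^1$ and $Lf\in L^2$. Then $\operatorname{Re}(\bar fLf)=|\nabla f|^2+W|f|^2-\frac12\Delta|f|^2$ in distributions, and all terms are in $L^1$. Therefore

$$\mathcal C\operatorname{Re}(\bar fLf)=\mathcal C\big(|\nabla f|^2+W|f|^2\big)+2\pi|f|^2.\tag{2.9}$$

Let $\|f\|_Z^2$ be the $L^\infty$ norm of the right side. That side is pointwise a nonnegative quadratic form in $f$, so $\|\cdot\|_Z$ satisfies the triangle inequality. Cauchy–Schwarz on the left side gives

$$\|f\|_Z^2\le\|f\|_X\|Lf\|_X.\tag{2.10}$$

## 3. The envelope of the pseudoconformal energy

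For $N,t\ge1$ define

$$G_N(t)=\min_{v\in H^1}\big\{E_t[v]+N^2\|g(t)-v\|_2^2\big\}.$$

The functional $D$ is convex. Indeed, the coefficient of $\varepsilon^2$ in $D[v+\varepsilon\zeta]$ is $4\int\nu\,\mathcal C\nu+2\int\phi_v|\zeta|^2\ge0$, where $\nu=\operatorname{Re}(\bar v\zeta)$. So the functional being minimized is continuous and strongly convex on $H^1$. It has a unique minimizer $v=v_N(t)$, which is continuous in $t$. With $r=g-v$, the Euler–Lagrange equation is

$$(L+t\phi_v)v=N^2r.\tag{3.1}$$

In particular $\langle r,v\rangle$ is real and nonnegative, and $\|v\|_2\le\|g\|_2$.

**Lemma 3.1.** $G_N(1)\lesssim N^{2-2\sigma}$.

*Proof.* Let $\tilde g$ be the profile of the solution with datum $\tilde u_0=(1-\chi(x/N))u_0$. We have $\|u_0-\tilde u_0\|_2\lesssim N^{-\sigma}$ and $\|x\tilde u_0\|_2\lesssim N^{1-\sigma}$. Lipschitz dependence gives $\|g(1)-\tilde g(1)\|_2\lesssim N^{-\sigma}$.

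By (2.6) and Hardy's inequality, $\frac d{dt}E_t[\tilde g]\lesssim\|\nabla\tilde g\|_2\le1+E_t[\tilde g]$. In the original variables,

$$E_t[\tilde g]=\tfrac14\|(2t\nabla+ix)\tilde u\|_2^2+t^2\int V|\tilde u|^2+\tfrac{t^2}2D[\tilde u],$$

which tends to $\frac14\|x\tilde u_0\|_2^2$ as $t\downarrow0$. Hence $E_1[\tilde g(1)]\lesssim N^{2-2\sigma}$. Use $\tilde g(1)$ as a competitor in $G_N(1)$. ∎

**Lemma 3.2.** *Let $\omega_N(t)=\|\phi_g-\phi_v\|_\infty$. The function $G_N$ is locally Lipschitz, and*

$$G_N'(t)\le P[g]+C\,\frac{\omega_N(t)}{t}\,G_N(t)\quad\text{for a.e. }t,\tag{3.2}$$

$$tP[g]+\|\nabla v\|_2^2+N^2\|r\|_2^2\le G_N(t)+Ct\,\omega_N(t).\tag{3.3}$$

*Proof.* We have $|g|^2-|v|^2=2\operatorname{Re}(\bar vr)+|r|^2$. By (3.1) and (2.9),

$$N^2(\phi_g-\phi_v)=\mathcal Cm+4\pi|v|^2,\qquad m=2|\nabla v|^2+2(W+t\phi_v)|v|^2+N^2|r|^2.\tag{3.4}$$

Here $m\ge0$ and $\int m\le4G_N$. The fields $\phi_g$ and $\phi_v$ are continuous, so $\phi_v\le\phi_g$ everywhere, including at the origin. Since $D[g]-D[v]=\int(\phi_g-\phi_v)(|g|^2+|v|^2)$, it follows that

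$$0\le P[g]-P[v]\lesssim\omega_N.\tag{3.5}$$

This proves (3.3).

Both terms on the right of (3.4) are nonnegative, so each is at most $N^2\omega_N$. Consequently

$$\|\nabla\mathcal Cm\|_2^2=4\pi\int m\,\mathcal Cm\lesssim N^2\omega_NG_N,\qquad \|\bar v\nabla v\|_2^2\lesssim N^2\omega_NG_N.$$

Put $j=\operatorname{Im}(\bar v\nabla v)$. Taking the gradient of (3.4), we obtain

$$\Big|\int j\cdot\nabla(\phi_g-\phi_v)\Big|\lesssim\omega_NG_N.\tag{3.6}$$

By conservation of mass, $s\mapsto E_s[\zeta]+N^2\|g(s)-\zeta\|_2^2$ is $C^1$ for each fixed $\zeta\in H^1$. Its derivative is locally bounded, uniformly for $\zeta$ in bounded subsets of $H^1$. The minimizers lie in such a subset, since $G_N\le N^2\|u_0\|_2^2$. So $G_N$ is locally Lipschitz.

The function corresponding to $\zeta=v_N(t)$ touches $G_N$ from above at $s=t$. At a point of differentiability, (2.5) therefore gives

$$G_N'=P[v]-2N^2\operatorname{Re}\langle\partial_tg,v\rangle=P[v]+2N^2t^{-2}\operatorname{Im}\langle g,(L+t\phi_g)v\rangle.$$

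By (3.1), $(L+t\phi_g)v=N^2r+t(\phi_g-\phi_v)v$, and $\langle g,r\rangle$ is real. Hence

$$G_N'=P[v]+\frac{2N^2}t\int(\phi_g-\phi_v)\operatorname{Im}(\bar vr)=P[v]+\frac2t\int j\cdot\nabla(\phi_g-\phi_v).$$

For the last equality, test (3.1) with $(\phi_g-\phi_v)v\in H^1$ and take imaginary parts. Now (3.5) and (3.6) give (3.2). ∎

## 4. The space-time estimate

**Lemma 4.1.** *There is $N_0$ with the following property. Let $N\ge N_0$ and $1\le S\le\Gamma\le N^{6/5}$. If $G_N\le\Gamma$ on a compact interval $J\subset[S,2S]$, then*

$$\int_J\omega_N\,\frac{dt}t\lesssim\frac{\Gamma^{4/3}S^{1/3}}{N^2}\log^2N.\tag{4.1}$$

*Proof.* Put $B=\Gamma^{2/3}S^{-1/3}$. Then

$$B\ge1,\qquad (S/B)^{1/2}\Gamma=SB\le N^{8/5},\qquad SB^2=\Gamma^{4/3}S^{1/3}.$$

All times below lie in $J$, and $v=v_N(t)$.

**Step 1: bounds at a fixed time.** We have $D[v]\le2\Gamma/S$, $\|L^{1/2}v\|_2^2\le\Gamma$ and $\|r\|_2\le\Gamma^{1/2}/N$. By (2.3), the product rule and Sobolev's inequality,

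$$\|v\|_X^2\lesssim B,\qquad \|L^{1/2}(\phi_vv)\|_2\lesssim B\Gamma^{1/2}.\tag{4.2}$$

For real $k\in[1,N]$ put

$$w_k=k^2R_kg,\qquad z_k=g-w_k,\qquad\text{so that } Lw_k=k^2z_k.$$

The function $w_k$ minimizes $\|L^{1/2}w\|_2^2+k^2\|g-w\|_2^2$. Comparison with $v$ gives

$$\|L^{1/2}w_k\|_2^2+k^2\|z_k\|_2^2\le\Gamma.\tag{4.3}$$

Let $q=v-w_N=z_N-r$. By (3.1), $(L+N^2)q=-t\phi_vv$. Thus (2.8) gives

$$N^2\|q\|_X+\|Lq\|_X\lesssim t\|v\|_X^3\lesssim SB^{3/2}.\tag{4.4}$$

Since $g=v-q+z_N$ and $SB\le N^2$,

$$\|g\|_X^2\lesssim B+\|z_N\|_X^2.\tag{4.5}$$

**Step 2: Strichartz estimates on short intervals.** The map $R_k:H^{-1}\to H^1$ is smooth in $(t,k)$, and $\partial_tR_k=-R_k(\partial_tW)R_k$. Hence

$$\partial_tz_k=it^{-2}Lz_k+F_k,\qquad F_k=it^{-1}LR_k(\phi_gg)+R_k(\partial_tW)w_k.$$

We have $0\le t\,\partial_tW\le L$ as forms. So the second term of $F_k$ has $L^2$ norm at most $t^{-1}k^{-1}\|L^{1/2}w_k\|_2$. For the first term, use

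$$\|LR_k(\phi_gg)\|_2\le k^{-1}\|L^{1/2}(\phi_vv)\|_2+\|\phi_gg-\phi_vv\|_2.$$

By (2.2), (4.2), (4.3) and $k\le N$, we get

$$\|F_k\|_2\lesssim\frac{\Gamma^{1/2}}{tk}\big(B+\|g\|_X^2\big).\tag{4.6}$$

For an interval $I\subset J$ put $a_k(I)=\int_I\|z_k\|_X^2\,dt/t$. If $|I|\le S/B$, then (2.7), (4.3), (4.5) and (4.6) give

$$a_k(I)\lesssim(S/B)^{1/2}\,\frac{\Gamma}{k^2}\,(1+a_N(I))^2=\frac{SB}{k^2}(1+a_N(I))^2.$$

For $k=N$ the coefficient is at most $N^{-2/5}$. If $N_0$ is large, continuity in the right endpoint of $I$ yields $a_N(I)\le1$. Hence $a_k(I)\lesssim SB/k^2$ for all $k\in[1,N]$. Covering $J$ by $O(B)$ such intervals, we find

$$\int_J\|g\|_X^2\,\frac{dt}t\lesssim B,\qquad \int_Jk^2\|z_k\|_X^2\,\frac{dt}t\lesssim SB^2.\tag{4.7}$$

**Step 3: summing the scales.** By (3.4),

$$N^2\omega_N\le2\|v\|_Z^2+2t\|v\|_X^4+N^2\|r\|_X^2.$$

By (2.10) and (4.4), $\|q\|_Z^2+N^2\|q\|_X^2\lesssim N^{-2}S^2B^3\le SB^2$. Therefore

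$$N^2\omega_N\lesssim\|w_N\|_Z^2+N^2\|z_N\|_X^2+SB^2.$$

Let $\mathbb D=\{N,N/2,N/4,\dots\}\cap[1,N]$. If $k,2k\in\mathbb D$, then

$$w_{2k}-w_k=z_k-z_{2k},\qquad L(w_{2k}-w_k)=4k^2z_{2k}-k^2z_k.$$

So (2.10) gives $\|w_{2k}-w_k\|_Z\le2k(\|z_k\|_X+\|z_{2k}\|_X)$. The least element $k_*$ of $\mathbb D$ lies in $[1,2)$, and $\|w_{k_*}\|_Z\lesssim\|g\|_X$ by (2.8) and (2.10). Telescoping and using Cauchy–Schwarz, we get

$$N^2\omega_N\lesssim SB^2+\|g\|_X^2+\log N\sum_{k\in\mathbb D}k^2\|z_k\|_X^2.$$

Integrating and using (4.7) proves (4.1). ∎

## 5. Global bounds

Since $2/5<\sigma\le1/2$, we can fix $\beta$ and $c$ with

$$\frac56<\beta<\frac1{2-2\sigma},\qquad 0<c<\min\Big\{\beta-\frac56,\ 1-(2-2\sigma)\beta\Big\}.$$

This is the only place where $\sigma>2/5$ is used. Note that $c<1/6$.

**Proposition 5.1.** *There are functions $v(t)\in H^1$ and $w\in C^1([1,\infty);H^1)$, with $w(t)\in L^\infty$, such that for $t\ge1$*

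$$\|g-v\|_2+\|g-w\|_2\lesssim t^{-c},\qquad D[v]\lesssim1,\tag{5.1}$$

$$\|\nabla w\|_2^2\lesssim t,\qquad \int_1^\infty\|\nabla w(s)\|_2^2\,\frac{ds}{s^2}\lesssim1,\tag{5.2}$$

$$\partial_tw=it^{-2}(L+t\phi_g)w+f,\qquad \int_t^\infty\|f(s)\|_2\,ds\lesssim t^{-c}.\tag{5.3}$$

*Proof.* **Step 1: a bootstrap.** Put $\Pi(t)=\int_1^tP[g(s)]\,ds$. Let $K\ge2$ be large. In this step all constants are independent of $K$. Suppose that

$$\Pi(t)\le Kt\quad\text{on }[1,T].\tag{5.4}$$

For $S\in\{1,2,4,\dots\}$ with $S\le T$, set

$$N=(KS)^\beta,\qquad \Gamma=4KS,\qquad T_S=\min\{2S,T\}.$$

For large $K$ we have $N\ge N_0$ and $\Gamma\le N^{6/5}$. Lemma 3.1 gives $G_N(1)\le C(KS)^{1-c}<\Gamma$.

Let $t\le T_S$, and suppose that $G_N\le\Gamma$ on $[1,t]$. Apply Lemma 4.1, with these $N$ and $\Gamma$, on each dyadic piece of $[1,t]$. Summing gives

$$\int_1^t\omega_N\,\frac{ds}s\lesssim(KS)^{5/3-2\beta}\log^2(KS)\lesssim(KS)^{-c}.\tag{5.5}$$

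By (3.2), Gronwall's inequality and (5.4),

$$G_N(t)\le\big(1+C(KS)^{-c}\big)\big(G_N(1)+\Pi(t)\big)\le\Pi(t)+C(KS)^{1-c}.\tag{5.6}$$

For large $K$ this is at most $3KS<\Gamma$. By continuity, $G_N\le\Gamma$, (5.5) and (5.6) hold on all of $[1,T_S]$.

For $t\in[S,2S)$ define $v(t)=v_N(t)$ and $\mathcal E(t)=\|\nabla v\|_2^2+N^2\|g-v\|_2^2$. Insert (5.6) into (3.3) and divide by $t^2$. On $[S,T_S)$ this gives

$$\frac d{dt}\frac{\Pi(t)}t+\frac{\mathcal E(t)}{t^2}\le C\frac{(KS)^{1-c}}{t^2}+C\frac{\omega_N(t)}t.$$

By (5.5), the integral of the right side is $O(K^{1-c}S^{-c})$. Summing over $S$, we obtain

$$\frac{\Pi(T)}T+\int_1^T\frac{\mathcal E(t)}{t^2}\,dt\le CK^{1-c}.\tag{5.7}$$

Fix $K$ so that also $CK^{1-c}\le K/2$. Then (5.7) improves (5.4). Since $\Pi(1)=0$, continuity shows that both hold for all $T$. From now on constants may depend on $K$.

**Step 2: the function $w$.** Put $n=n(t)=t^\beta$, $w=n^2R_ng$ and $z=g-w$. On $[S,2S]$ we have $1\le n\le N\lesssim n$ and $G_N\le\Gamma$. All the estimates in the proof of Lemma 4.1 therefore apply, with $\Gamma\simeq t$, $B\simeq t^{1/3}$ and $k=n$.

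The bound $G_N\le\Gamma$ and (4.3) give

$$\|g-v\|_2+\|z\|_2\lesssim t^{1/2-\beta},\qquad D[v]\lesssim1,\qquad \|\nabla w\|_2^2\lesssim t.$$

By (3.1), $(L+n^2)(v-w)=(N^2-n^2)r-t\phi_vv$. Hence (4.2) gives

$$\|\nabla(v-w)\|_2\lesssim N\|r\|_2+n^{-2}tB\Gamma^{1/2}\lesssim N\|r\|_2+t^{1/6}.$$

Thus $\|\nabla w\|_2^2\lesssim\mathcal E(t)+t^{1/3}$, and (5.7) completes the proof of (5.2).

Finally, $\partial_kw_k=2kR_kz_k$. So the equation in (5.3) holds with

$$f=it^{-1}\phi_gz-F_n+2\beta t^{-1}n^2R_nz.$$

By (4.3) and (4.6), $\|f\|_2\lesssim t^{-1}n^{-1}\Gamma^{1/2}(B+\|g\|_X^2)$. By (4.7),

$$\int_S^{2S}\|f\|_2\,dt\lesssim S^{5/6-\beta}\le S^{-c}.$$

Summing over dyadic $S$ proves (5.3). ∎

## 6. Proof of Theorem 1

**Step 1: the limiting field.** By (5.3),

$$\partial_t|w|^2=2t^{-2}\nabla\cdot\operatorname{Im}(\bar w\nabla w)+2\operatorname{Re}(\bar wf).\tag{6.1}$$

The Hardy–Littlewood–Sobolev inequality and (5.2) give

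$$\|\mathcal C\,\nabla\cdot\operatorname{Im}(\bar w\nabla w)\|_2\lesssim\|w\|_3\|\nabla w\|_2\lesssim t^{3/4}.$$

So $\|\partial_t\phi_w\|_Y\lesssim t^{-5/4}+\|f\|_2$. With (5.1) and (5.3), this yields a real $\Phi\in Y$ such that

$$\|\phi_{g(t)}-\Phi\|_Y\lesssim t^{-c}.\tag{6.2}$$

The fields $\phi_{v(t)}$ also converge to $\Phi$ in $Y$, and they are bounded in $\dot H^1$ by (5.1). Hence $\|\Phi\|_6+\|\nabla\Phi\|_2\lesssim1$.

**Step 2: non-concentration.** Let $\Xi(s)=s\log(1+s)$. Then $0\le s\Xi''(s)\le1$ and $0\le\Xi'(s)\lesssim s^{c/3}$. Interpolation between $L^2$ and $L^6$ gives

$$\|\Xi'(|w|^2)w\|_2\lesssim\|\nabla w\|_2^{c}\lesssim t^{c/2}.$$

Since $w(t)$ is bounded, $\Xi'(|w|^2)w\in H^1$. Testing (5.3) with this function, we get

$$\frac d{dt}\int\Xi(|w|^2)\lesssim t^{-2}\|\nabla w\|_2^2+t^{c/2}\|f\|_2.$$

The right side has integral $O(1)$ by (5.2) and (5.3), and $\|w(1)\|_{H^1}\lesssim1$. So $\int\Xi(|w|^2)\lesssim1$ for all $t\ge1$. Also $\big(\int_{|y|\le\delta}|v|^2\big)^2\le2\delta D[v]$. Thus for $\Lambda\ge1$,

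$$\int_{|w|>\Lambda}|w|^2\lesssim\frac1{\log(1+\Lambda^2)},\qquad \int_{|y|\le2/\Lambda}|w|^2\lesssim\Lambda^{-1/2}+t^{-2c}.\tag{6.3}$$

**Step 3: the Cauchy estimate.** Put $\Psi=\Phi+\kappa_1/|y|$ and $h(t)=e^{-i\Psi\log t}g(t)$. Fix $T\ge2$, let $\Lambda=T^{c/2}$, and define

$$b=\chi(\Lambda y)\min\Big\{1,\frac\Lambda{|w(T)|}\Big\}\,w(T),\qquad \psi(t)=e^{i\Psi\log(t/T)}b\quad(t\ge T).$$

By (5.1) and (6.3),

$$\|g(T)-b\|_2^2\lesssim1/\log T.\tag{6.4}$$

We have $\|b\|_2\lesssim1$ and $\|b\|_\infty\le\Lambda$, and $b$ vanishes on $|y|\le1/\Lambda$. Hence $\|b\nabla\Psi\|_2\lesssim\Lambda^2=T^c$. The amplitude truncation is $1$-Lipschitz, so Hardy's inequality gives $\|\nabla b\|_2\lesssim\|\nabla w(T)\|_2$. It follows that $\psi\in C_tH^1\cap C_t^1L^2$ and

$$\|\nabla\psi(t)\|_2\lesssim\|\nabla w(T)\|_2+T^c\log(t/T).$$

In the derivative of $\langle w,\psi\rangle$, the external Coulomb terms cancel:

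$$\frac d{dt}\langle w,\psi\rangle=\frac i{t^2}\Big(\langle\nabla w,\nabla\psi\rangle+\kappa_2\Big\langle\frac w{|y|},\frac\psi{|y|}\Big\rangle\Big)+\frac it\langle(\phi_g-\Phi)w,\psi\rangle+\langle f,\psi\rangle.$$

By Hardy's inequality and (6.2), its modulus is at most a constant times

$$t^{-2}\|\nabla w\|_2\|\nabla\psi\|_2+\Lambda t^{-1-c}+\|f\|_2.$$

Integrate, and replace $w$ by $g$ at the endpoints using (5.1). With $b'=e^{-i\Psi\log T}b$ we have $\langle g(t),\psi(t)\rangle=\langle h(t),b'\rangle$. So for $t\ge T$,

$$|\langle h(t)-h(T),b'\rangle|\lesssim\varrho(T)+T^{-c/2},\qquad \varrho(T)=\|\nabla w(T)\|_2\int_T^\infty\|\nabla w(s)\|_2\,\frac{ds}{s^2}.$$

Since $\|h(t)\|_2=\|h(T)\|_2$,

$$\begin{aligned}\|h(t)-h(T)\|_2^2&=2\operatorname{Re}\langle h(T)-h(t),h(T)\rangle\\&\le2|\langle h(t)-h(T),b'\rangle|+2\|h(t)-h(T)\|_2\,\|g(T)-b\|_2.\end{aligned}$$

With (6.4), this gives

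$$\sup_{t\ge T}\|h(t)-h(T)\|_2^2\lesssim\varrho(T)+\frac1{\log T}.\tag{6.5}$$

Put $a(\tau)=e^{-\tau/2}\|\nabla w(e^\tau)\|_2$. By (5.2), $\|a\|_{L^2(0,\infty)}\lesssim1$. Moreover,

$$\varrho(e^\tau)=a(\tau)\int_\tau^\infty e^{-(\tau'-\tau)/2}a(\tau')\,d\tau'.$$

Young's inequality gives $\int_1^\infty\varrho(T)\,dT/T\lesssim1$. For each $t\ge4$ there is therefore $T\in[\sqrt t,t]$ with $\varrho(T)\lesssim1/\log t$. Using this $T$ in (6.5), we conclude that

$$\sup_{s\ge t}\|h(s)-h(t)\|_2\lesssim(\log t)^{-1/2}.\tag{6.6}$$

For $2\le t\le4$, (6.6) follows from conservation of mass.

**Step 4: general data.** Let $u_0\in H^{0,\sigma}$, and take $u_0^m\in\Sigma$ converging to $u_0$ in $H^{0,\sigma}$. For each $t$ we have $g^m(t)\to g(t)$ in $L^2$ and $\phi_{g^m(t)}\to\phi_{g(t)}$ in $Y$. Since (6.2) is uniform in $m$, the fields $\Phi^m$ converge in $Y$ to some $\Phi$ satisfying (6.2). They are bounded in $\dot H^1$, so $\Phi\in\dot H^1$.

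Convergence in $Y$ implies local convergence in measure. Hence the multiplication operators $e^{-i\Phi^m\log t}$ converge strongly on $L^2$, and (6.6) passes to the limit.

So $h(t)$ converges in $L^2$ to some $U$ at the stated rate, and $\|U\|_2=\|u_0\|_2$. Finally $\phi_{g(t)}=\phi_{h(t)}\to\phi_U$ in $Y$, which shows that $\Phi=\phi_U$. Undoing the phase and the unitary map $\mathcal T_t$ proves Theorem 1. ∎

**Remark 6.1.** Let $V$ satisfy the hypotheses of [X, Theorem 3], so that $0\le V\lesssim|x|^{-2}+|x|^{-p}$ with $1<p\le2$. Let $u_0\in\Sigma$. Then [X, Sections 2.3 and 3.1] gives (5.1)–(5.3) and the entropy bound of Step 2, with $v=w=g$, $f=0$ and $W_t=t^2V(ty)$. In Step 3 take $\Psi=\Phi$ and $c<\min\{1/6,(p-1)/2\}$. The external potential contributes $|\langle V(ty)w,\psi\rangle|\lesssim t^{-p}\Lambda^2$, whose integral over $[T,\infty)$ is $O(T^{-c})$. The error $o(1)$ in that theorem is therefore $O((\log t)^{-1/2})$.

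## 7. Proof of Theorem 2

Put $\tilde h(t)=e^{-i\Theta(t)}g(t)$. For fixed $t$, the integral in the definition of $\Theta(t)$ depends continuously on $u_0\in L^2$, with values in $Y$. So $u_0\mapsto\tilde h(t)$ is continuous on $L^2$.

Fix $b\in C_c^\infty(\mathbb R^3\setminus\{0\})$. In this section constants depend only on $b$, $V$ and a bound for $\|u_0\|_2$. We claim that

$$|\langle\tilde h(t)-\tilde h(T),b\rangle|\lesssim T^{-1/10}\qquad(2\le T\le t\le2T).\tag{7.1}$$

By continuity we may assume $u_0\in\Sigma$. Let $\varepsilon=T^{-2/9}$ and $\phi^\varepsilon=(|\cdot|^2+\varepsilon^2)^{-1/2}*|g|^2$. Young's inequality gives

$$\|\phi_g-\phi^\varepsilon\|_2\lesssim\varepsilon^{1/2},\qquad \|\nabla^j\phi^\varepsilon\|_\infty\lesssim\varepsilon^{-1-j}\quad(j=1,2).$$

Define $\Theta^\varepsilon$ as $\Theta$, with $\phi^\varepsilon$ in place of $\phi_g$, and put $\psi=e^{i\Theta^\varepsilon}b$. On $[T,2T]$ we have

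$$\|\Delta\psi\|_2\lesssim\varepsilon^{-4}\log^2T,\qquad \|\psi-e^{i\Theta}b\|_2\lesssim\varepsilon^{1/2}\log T.$$

By (2.5),

$$\frac d{dt}\langle g,\psi\rangle=\frac i{t^2}\langle g,(-\Delta+\kappa_2|y|^{-2})\psi\rangle+\frac it\langle g,(\phi_g-\phi^\varepsilon)\psi\rangle.$$

The left side of (7.1) is therefore at most a constant times

$$T^{-1}\varepsilon^{-4}\log^2T+\varepsilon^{1/2}\log T\lesssim T^{-1/9}\log^2T.$$

This proves (7.1).

Summing (7.1) dyadically shows that $\langle\tilde h(t),b\rangle$ converges, uniformly for $u_0$ in bounded subsets of $L^2$. The functions $b$ are dense in $L^2$, and $\|\tilde h(t)\|_2=\|u_0\|_2$. So the weak limit $\Omega(u_0)$ exists, and $\|\Omega(u_0)\|_2\le\|u_0\|_2$. Each map $u_0\mapsto\langle\Omega(u_0),b\rangle$ is continuous, being a locally uniform limit of continuous maps. Hence $u_0\mapsto\|\Omega(u_0)\|_2$ is lower semicontinuous.

The convergence of $\tilde h(t)$ is strong exactly when $\|\Omega(u_0)\|_2=\|u_0\|_2$. Thus

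$$\mathcal G=\bigcap_{m\ge1}\big\{u_0:\ \|u_0\|_2-\|\Omega(u_0)\|_2<1/m\big\}$$

is a $G_\delta$ set. On $\mathcal G$, the map $\Omega$ preserves the norm and is continuous into the weak topology, so it is continuous in norm.

Finally, let $u_0\in H^{0,\sigma}$ with $\sigma>2/5$. By (6.2),

$$\Theta(t)-\Psi\log t=\int_1^t(\phi_{g(s)}-\Phi)\,\frac{ds}s$$

converges in $Y$. Since $h(t)$ converges strongly, so does $\tilde h(t)=e^{-i(\Theta(t)-\Psi\log t)}h(t)$. Therefore $\mathcal G$ contains $H^{0,\sigma}$, which is dense in $L^2$. ∎
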